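\documentclass[prd,twocolumn,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newcommand{\err}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{A Sharp Guarantee for the Synergy of Kinematics and Dynamics at Colliders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Collider events carry global information in their kinematics and local information in their QCD radiation. Attention networks that merge the two perform well in simulations, but come with no assurance that the local information will survive. In this letter we derive an attention layer in closed form whose gain is guaranteed, without assuming independence or a parametric model. Let the global branch have area under the ROC curve $\mathrm{AUC}=1-\eps$, and let the local branch have AUC at least $(1+g)/2$ at fixed global score. The layer reduces $\eps$ to at most $\rho(g)\eps$, with an explicit $\rho(g)\le 1-3g^2/4$. For every $g$, no architecture can guarantee a smaller factor. At fixed $\eps$, the largest gain that can be guaranteed is $\frac34K(\eps)g^2+O(g^4)$, with $K$ explicit, and a second closed-form layer attains it to this accuracy. We also prove that a single attention gate is exactly minimax optimal at all $\eps$ and $g$. All results are analytic.
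\end{abstract}
\maketitle

\section{Introduction}

Searches for rare processes at the Large Hadron Collider (LHC) rely increasingly on neural networks that read several descriptions of one event~\cite{Radovic}. Masses, angles and transverse momenta describe the hard process globally. Soft radiation records the color connections locally, and can distinguish processes with similar kinematics~\cite{Pull,Ring}.

Early multi-modal networks concatenated the two kinds of features~\cite{Lin,Kim}. Ban, Kong, Park and Park~\cite{Ban} observed that kinematics then tends to shadow the QCD information. They combined a geometric decorrelation~\cite{Riemann} with a regularized attention layer, and found a larger AUC for $HH$ against $t\bar t$. Later developments include cross-attention transformers~\cite{Cross} and geodesic-aware graph networks~\cite{Fuks}. In each case the evidence is a comparison on simulated samples. It does not tell us how much gain a given pair of branches must deliver, or which combination is certain to deliver it.

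The statistics literature offers two main approaches to this question. The first assumes a model. For Gaussian scores the best AUC is known explicitly~\cite{SuLiu}, and this underlies recent guarantees for feature augmentation and score fusion~\cite{Fong,KimPark}. Other models give widely varying gains~\cite{Bansal}. The second is boosting, which controls a surrogate of the ranking error~\cite{RankBoost} or calls a weak learner on many modified distributions~\cite{Long}. Sharp combination laws are known for mutual information~\cite{SSZ}, and the AUC of a single test can be bounded through its Bhattacharyya coefficient~\cite{Kang}. We know of no earlier sharp, model-free bound on the AUC gained by combining two given scores.

In this paper we obtain such a bound, together with the layer that achieves it. The empirical improvement of Ref.~\cite{Ban} thereby becomes a quantitative guarantee with the best possible constant. The first branch is arbitrary, so the layer can also be placed on top of any of the networks above.

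\section{Optimal Combination}\label{sec:comb}

Let $S$ and $B$ be the signal and background distributions of an event $X$, with averages $\av{\cdot}_S$ and $\av{\cdot}_B$. We assume only that the background is irreducible, in the sense that the likelihood ratio $L=dS/dB$ exists. The \emph{error} $\err=1-\mathrm{AUC}$ of a classifier is the probability that it ranks a background event above an independent signal event, with ties counted as one half. We compare three classifiers:
\begin{itemize}
\item[(a)] the global branch alone, with error $\eps$;
\item[(b)] both branches, merged by the layer defined below;
\item[(c)] the best possible classifier acting on the whole event, with error $\eps_*$.
\end{itemize}
No architecture has an error below $\eps_*$.

\textit{Global branch}:
Let $f_K(X)$ be any fixed score, for example a network trained on kinematic variables. We replace it by its background tail probability,
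\begin{equation}
p=B\big(f_K>f_K(X)\big)+U_1\,B\big(f_K=f_K(X)\big).
\end{equation}
Here and below the $U_i$ are independent uniform numbers in $[0,1]$, which break ties. By the definition of the error, $\eps=\av{p}_S$.

\textit{Local branch}:
Let $f_Q(X)$ be a second fixed score, for example a network trained on jet images. It may depend on kinematics as well. We replace it by its rank among background events with the same global score,
\begin{equation}
\begin{split}
\frac{1+w}{2}={}&B\big(f_Q<f_Q(X)\mid f_K\big)\\
&+U_2\,B\big(f_Q=f_Q(X)\mid f_K\big).
\end{split}
\end{equation}
This is the Rosenblatt transformation~\cite{Rosenblatt}, familiar from mass decorrelation~\cite{DDT} and covariate-adjusted ROC curves~\cite{Janes}. Under $B$, the pair $(p,w)$ is exactly uniform on $\Omega=[0,1]\times[-1,1]$.

The strength of the local branch is measured by
\begin{equation}
g(p)=\av{w\mid p}_S,\qquad \bar g=\frac{\av{p\,w}_S}{\av{p}_S}.
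\end{equation}
The AUC of $f_Q$ at fixed global score is $[1+g(p)]/2$. The number $\bar g$ averages $g(p)$ over signal events, each weighted by how often the global branch misranks it. Conditioning is essential: the choice $f_Q=f_K$ can have a large unconditional AUC and adds nothing.

\textit{Merging}:
The output is
\begin{equation}\label{eq:gate}
\Pi=m(p)-\beta(p)\,w,\qquad \beta\ge0,
\end{equation}
with small $\Pi$ signal-like. The gate $\beta(p)$ is the attention paid to the local branch. Only ranks enter, so increasing reparametrizations of either score have no effect. The scale imbalance treated by L2 regularization in Ref.~\cite{Ban} therefore cannot arise. We choose $m$ and $\beta$ using the following observation.

\begin{lemma}\label{lem}
If $\Pi\ge0$ and $B(\Pi\le t)\le t$ for all $t\ge0$, then $\err[\Pi]\le\av{\Pi}_S$.
\end{lemma}
\begin{proof}
A signal event with output $t$ is misranked with probability at most $B(\Pi\le t)\le t$.
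\end{proof}

\textit{Attention layer}:
The first gate is linear in $p$. For $\kappa>0$,
\begin{equation}\label{eq:Pi1}
\Pi_1=p\,c(w),\qquad c(w)=\kappa(\coth\kappa-w).
\end{equation}
Since $\av{1/c}_B=1$, this is a weighted $p$-value in the sense of Refs.~\cite{GRW,IWR}, where the validity of such products is established. What is new is the weight $c$ and its optimality for the AUC.

The second gate has an additional parameter $0<\omega<\pi/2$. Put $T=\pi/\omega$, $t_+=\max(t,0)$, and
\begin{equation}\label{eq:H}
H(t)=R\int_0^{t_+}e^{\kappa u}\sin\omega u\,du ,
\end{equation}
with $R$ fixed by $\frac12\int_{T-2}^TH=1$. Define $s\in[-1,T-1]$ and the output by
\begin{align}
p&=\frac12\int_{s-1}^{s+1}H(t)\,dt,\label{eq:ps}\\
\Pi_2&=\frac{1+w}{2}H(s-1)+\frac{1-w}{2}H(s+1).\label{eq:Pi2}
\end{align}
The gate is $\beta=\frac12[H(s+1)-H(s-1)]=dp/ds$. It is positive for $s>-1$, so $p$ determines $s$. With $z=\kappa+i\omega$, we define real constants $g_z,\alpha_z,\eps_z$ by
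\begin{equation}\label{eq:z}
z\coth z=\alpha_z+g_z z,\qquad \eps_z=R\,\omega/|z|^2 .
\end{equation}
Explicit expressions are given in Appendix~\ref{app:gate}.

\section{Example: $HH$ versus $t\bar t$}\label{sec:ex}

\subsection{Kinematic score}

For the $b\bar b\ell\ell\nu\nu$ selection of Ref.~\cite{Ban}, one can take $f_K$ to be the fully connected network on ten kinematic variables, and $f_Q$ to be a convolutional network on the image of the $b\bar b$ system. Alternatively, $f_K$ can be the complete multi-modal network. In that case $\bar g$ measures the information in $f_Q$ that the network has left unused.

\subsection{Color-flow score}

A simple model shows why $g(p)$ can be positive at every kinematic configuration. It serves only as an illustration, since it omits radiation from the top quarks, hadronization and detector effects.

Suppose each event has one soft gluon at distance $x\,\Delta R_{b\bar b}$ from the $b$ jet, with $\frac14\le x\le\frac12$. Let $\psi\in[-\pi,\pi]$ be its azimuth around that jet, measured from the direction of the $\bar b$, as for the pull angle~\cite{Pull}. For the color singlet, the small-angle eikonal factor gives the density
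\begin{equation}
\frac{1}{2\pi}\,\frac{1-x^2}{1-2x\cos\psi+x^2},
\end{equation}
so that $\av{\cos n\psi}=x^n$. For the background we take the $b$ to be connected to a beam, and use the leading small-angle pattern, which is uniform in $\psi$.

With $f_Q=\cos\psi$ we have $w=1-2|\psi|/\pi$. Its Fourier series gives
\begin{equation}
\av{w\mid x,\text{kinematics}}_S=\frac{8}{\pi^2}\sum_{n\ \rm odd}\frac{x^n}{n^2}\ge\frac{2}{\pi^2}.
\end{equation}
In this model $g(p)>0.2$ for every kinematic classifier. The results below do not use the model.

\section{Results}

\begin{theorem}[Guaranteed gain]\label{th:1}
For any two scores and any $\kappa>0$,
\begin{equation}\label{eq:th1}
\err[\Pi_1]\le\kappa(\coth\kappa-\bar g)\,\eps .
\end{equation}
If $\bar g>0$, the best choice of $\kappa$ gives
\begin{equation}\label{eq:main}
\err[\Pi_1]\le\rho(\bar g)\,\eps\le\Big(1-\frac34\bar g^{\,2}\Big)\eps ,
\end{equation}
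where $\rho$ is defined for $0<g<1$ by
\begin{equation}\label{eq:rho}
\rho(g)=\frac{\kappa^2}{\sinh^2\kappa},\qquad g=\coth\kappa-\frac{\kappa}{\sinh^2\kappa}.
\end{equation}
\end{theorem}
\begin{proof}
Under $B$ the variables $p$ and $w$ are independent and uniform, so
\begin{equation*}
B(\Pi_1\le t)\le t\,\av{1/c}_B=\frac{t}{2\kappa}\ln\frac{\coth\kappa+1}{\coth\kappa-1}=t .
\end{equation*}
Lemma~\ref{lem} gives Eq.~\eqref{eq:th1}. The function $\kappa\coth\kappa$ is strictly convex, with derivative $\coth\kappa-\kappa/\sinh^2\kappa$ rising from $0$ to $1$. The minimum over $\kappa$ is therefore $\rho(\bar g)$. The last bound follows from $\kappa\coth\kappa\le1+\kappa^2/3$ at $\kappa=3\bar g/2$.
\end{proof}

If $\bar g<0$, we replace $w$ by $-w$. Thus any network, including those of Refs.~\cite{Ban,Cross,Fuks}, is strictly improved by any score with $\bar g\ne0$. Such a score exists unless the network output is already a sufficient statistic. Indeed, $f_Q=L$ has $g(p)>0$ wherever the conditional signal and background distributions differ. With several local scores the construction can be iterated, and the factors $\rho$ of the successive steps multiply.

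The second gate adapts to the performance of the global branch.

\begin{theorem}[Refined gate]\label{th:2}
The constants in Eq.~\eqref{eq:z} satisfy $g_z>0$ and $0<\alpha_z<1$. If $\av{\beta(p)(w-g_z)}_S\ge0$, and in particular if $g(p)\ge g_z$, then
\begin{equation}
\err[\Pi_2]\le\eps-(1-\alpha_z)(\eps-\eps_z).
\end{equation}
\end{theorem}

The proof is in Appendix~\ref{app:gate}. To compare these guarantees with what any other architecture could offer, define for $0<\eps<1/2$
\begin{equation}\label{eq:K}
K(\eps)=\max_{a>0}\Big(1+\frac{\pi^2}{a^2}\Big)\Big(\eps-\frac{1}{1+e^a}\Big).
\end{equation}

\begin{theorem}[Limit for all architectures]\label{th:3}
For every $0<\eps<1/2$ and $0<g<1$ there is a classification problem with the following properties. The global and local features are independent in each class. Each branch is the exact likelihood ratio of its inputs, and their AUCs are $1-\eps$ and $(1+g)/2$. The best classifier on the whole event satisfies
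\begin{equation}
\eps_*\ge\eps-K(\eps)\,[1-\rho(g)].
\end{equation}
\end{theorem}

The construction is in Appendix~\ref{app:hard}. Let $\mathcal C(\eps,g)$ be the class of all problems, together with their two scores, for which $\av{p}_S\le\eps$ and $g(p)\ge g$ almost surely. Let $W(\eps,g)$ be the supremum of $\eps_*$ over this class. No method can guarantee an error below $W$, even with unlimited capacity and training data.

\begin{corollary}[Sharpness]\label{cor}
For $0<\eps<1/2$ and $0<g<1$,
\begin{equation}\label{eq:sand}
\eps\,[1-\rho(g)]\le\eps-W(\eps,g)\le K(\eps)[1-\rho(g)].
\end{equation}
For each fixed $g$,
\begin{equation}\label{eq:lim}
\lim_{\eps\to0}W(\eps,g)/\eps=\rho(g),
\end{equation}
so the factor $\rho$ in Eq.~\eqref{eq:main} cannot be lowered. For each fixed $\eps$, as $g\to0$,
\begin{equation}\label{eq:weak}
\eps-W(\eps,g)=\tfrac34K(\eps)\,g^2+O(g^4),
\end{equation}
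and $\Pi_2$ guarantees this gain up to $O(g^4)$.
\end{corollary}
\begin{proof}
Theorems~\ref{th:1} and~\ref{th:3} give Eq.~\eqref{eq:sand}. The expression maximized in Eq.~\eqref{eq:K} is positive only for $a>\ln(1/\eps-1)$. Hence $K/\eps\le1+\pi^2/\ln^2(1/\eps-1)$, which gives Eq.~\eqref{eq:lim}.

Since $1-\rho=\frac34g^2+O(g^4)$, Eq.~\eqref{eq:sand} gives the upper bound in Eq.~\eqref{eq:weak}. For the lower bound, let $a$ be a maximizer in Eq.~\eqref{eq:K}, set $\omega=\pi\kappa/a$, and choose $\kappa$ so that $g_z=g$. Then apply Theorem~\ref{th:2} and the expansion~\eqref{eq:exp}.
\end{proof}

Between these two limits we have no closed form for $W$. The single gate of Eq.~\eqref{eq:gate} is nevertheless exactly optimal there too.

\begin{theorem}[Minimax optimality of attention]\label{th:4}
For $0<\eps<1/2$ and $0<g<1$, $W(\eps,g)$ is the smallest $\lambda$ for which there exist $\alpha\ge0$ and a bounded measurable $\beta\ge0$ such that
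\begin{equation}\label{eq:dual}
\Pi=\lambda+\alpha(p-\eps)-\beta(p)(w-g)
\end{equation}
satisfies
\begin{equation}\label{eq:icv}
\av{(t-\Pi)_+}_B\le t^2/2\quad\text{for all }t\ge0 .
\end{equation}
An optimal $\Pi$, followed by a fixed randomization of this one number, has error at most $W(\eps,g)$ on every problem in $\mathcal C(\eps,g)$.
\end{theorem}

The proof is in Appendix~\ref{app:minimax}.

To see the size of the bounds, take a kinematic AUC of $0.90$ and $g=0.2$, the value suggested by Sec.~\ref{sec:ex}. The following numbers are evaluations of the closed formulas.
\begin{itemize}
\item We have $1-\rho\simeq0.0302$, so $\Pi_1$ gains at least $0.0030$ in AUC.
\item For $\kappa=0.3$ and $\omega=0.225$, we have $g_z\simeq0.199$, $1-\alpha_z\simeq0.0462$ and $\eps_z\simeq0.0160$. So $\Pi_2$ gains at least $0.0038$.
\item We have $K(0.1)\simeq0.133$, attained at $a\simeq4.2$. So no architecture can guarantee $0.0041$.
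\end{itemize}
Independent Gaussian scores with equal variances in the two classes would give $0.0043$~\cite{SuLiu}. About nine tenths of that gain is therefore available without either Gaussianity or independence.

Finally, we consider finite samples, whose effect was examined numerically in Ref.~\cite{Ban}. The layer $\Pi_1$ needs only one number from the signal sample. If $\kappa=3\hat g/2$ for an estimate $\hat g>0$, Eq.~\eqref{eq:th1} gives
\begin{equation}
\err[\Pi_1]\le\Big[1-\frac34\bar g^{\,2}+\frac34(\hat g-\bar g)^2\Big]\eps .
\end{equation}
Any estimate in $(0,2\bar g)$ thus yields an improvement. The conditional rank $w$ can be estimated from background events alone. Appendix~\ref{app:finite} bounds the cost of doing so, with no dependence on the dimension of the image.

\section{Conclusion}

We have determined how much AUC can be guaranteed when a QCD score is added to a kinematic one. After a rank transformation, the layer $\kappa p(\coth\kappa-w)$ multiplies the error by at most $\rho(\bar g)$, and this factor is the best possible. A second gate gives the optimal gain at any kinematic AUC, up to fourth order in the strength of the local branch. A single attention gate is minimax optimal for all values of the two parameters.

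The optimality is a worst-case statement about the AUC. On a particular process a trained network may gain more, and we make no claim about individual working points on the ROC curve. We have run no simulations, so we do not report an AUC for the samples of Refs.~\cite{Ban,Cross,Fuks}. For those networks, the improvement guaranteed by Theorem~\ref{th:1} is fixed by $\eps$ and the single number $\bar g$, both of which can be measured on a validation sample.

\appendix

\section{Details of the refined gate}\label{app:gate}

Taking real and imaginary parts in Eq.~\eqref{eq:z} gives
\begin{align}
g_z&=\frac{\omega\sinh2\kappa-\kappa\sin2\omega}{2\omega(\sinh^2\kappa+\sin^2\omega)},\\
\alpha_z&=\frac{(\kappa^2+\omega^2)\sin2\omega}{2\omega(\sinh^2\kappa+\sin^2\omega)}.
\end{align}
Both are positive. Also $\alpha_z<1$, because $\kappa^2\sin2\omega/(2\omega)<\sinh^2\kappa$ and $\omega\cos\omega<\sin\omega$.

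For $t\ge0$, $H$ coincides with
\begin{equation}
\tilde H(t)=\eps_z+R\,\mathrm{Im}\,(e^{zt}/z).
\end{equation}
Its normalization gives
\begin{equation}
\frac1{\eps_z}=1+e^{\kappa T}\,\frac{|z|^2}{\omega}\,\mathrm{Im}\,\frac{e^{-2z}-1}{2z^2}.
\end{equation}
We prove Theorem~\ref{th:2} in three steps and then expand the result.

(1) \emph{Background distribution.} Under $B$, the variable $s$ has density $dp/ds=\beta$. Given $s$, the output $\Pi_2$ is uniform on $[H(s-1),H(s+1)]$, an interval of length $2\beta$. The function $H$ is strictly increasing on $[0,T]$. For $0<t<T$, the density of $\Pi_2$ at $H(t)$ is therefore
\begin{equation*}
\frac12\int_{-1}^{T-1}\mathbf 1\{|s-t|<1\}\,ds\le1 .
\end{equation*}
Since $\Pi_2\ge0$, Lemma~\ref{lem} applies.

(2) \emph{A pointwise bound.} Let
\begin{equation*}
M(s)=\frac{1+g_z}{2}H(s-1)+\frac{1-g_z}{2}H(s+1).
\end{equation*}
We claim that, on $[-1,T-1]$,
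\begin{equation}\label{eq:point}
M(s)\le(1-\alpha_z)\eps_z+\frac{\alpha_z}{2}\int_{s-1}^{s+1}H .
\end{equation}
With $\tilde H$ in place of $H$, equality holds for all real $s$. The constant terms agree, and the exponential terms agree because Eq.~\eqref{eq:z} reads $\cosh z-g_z\sinh z=\alpha_z\sinh z/z$. This proves the claim for $s\ge1$.

For $-1\le s\le1$, put $\tau=1-s\in[0,2]$ and
\begin{equation*}
D(\tau)=\tilde H(-\tau)=R\int_0^\tau e^{-\kappa u}\sin\omega u\,du .
\end{equation*}
Subtracting the identity for $\tilde H$ shows that the right side of Eq.~\eqref{eq:point} minus the left side is $F(\tau)/2$, where
\begin{equation*}
F(\tau)=(1+g_z)D(\tau)-\alpha_z\int_0^\tau D .
\end{equation*}
Clearly $F(0)=0$. Evaluating both sides of Eq.~\eqref{eq:point} directly at $s=-1$ gives $F(2)=2(1-\alpha_z)\eps_z>0$.

Since $T>2$, we have $D'>0$ on $(0,2]$, and
\begin{equation*}
\frac{D(\tau)}{D'(\tau)}=\int_0^\tau e^{\kappa u}\,(\cos\omega u-\cot\omega\tau\,\sin\omega u)\,du .
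\end{equation*}
The integrand is nonnegative and increases with $\tau$, so $D/D'$ increases from zero. Hence $F'=D'\,[1+g_z-\alpha_zD/D']$ changes sign at most once, from positive to negative. The minimum of $F$ on $[0,2]$ is then at an endpoint, and $F\ge0$.

(3) \emph{Signal average.} We have $\Pi_2=M(s)-\beta\,(w-g_z)$. By step (1), the hypothesis of the theorem, and Eqs.~\eqref{eq:point} and~\eqref{eq:ps},
\begin{equation*}
\err[\Pi_2]\le\av{\Pi_2}_S\le\av{M}_S\le(1-\alpha_z)\eps_z+\alpha_z\eps .
\end{equation*}
This is Theorem~\ref{th:2}.

(4) \emph{Weak local branch.} Fix $a>0$ and set $\omega=\pi\kappa/a$, so that $\kappa T=a$. As $\kappa\to0$, the series $z\coth z=1+z^2/3+O(z^4)$ gives
\begin{equation*}
g_z=\tfrac23\kappa+O(\kappa^3),\qquad 1-\alpha_z=\tfrac13|z|^2+O(\kappa^4).
\end{equation*}
By continuity, every small $g>0$ equals $g_z$ for some $\kappa=\frac32g+O(g^3)$.

Next, $H(T)=\eps_z(1+e^a)$, and $0\le H'\le2R\omega e^a$ on $[T-2,T]$. The mean of $H$ over this interval is $1$, so
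\begin{equation*}
0\le\eps_z(1+e^a)-1\le4R\omega e^a=4e^a|z|^2\eps_z .
\end{equation*}
Therefore $\eps_z=(1+e^a)^{-1}+O(g^2)$, and
\begin{equation}\label{eq:exp}
\begin{split}
&(1-\alpha_z)(\eps-\eps_z)\\
&\quad=\frac34\Big(1+\frac{\pi^2}{a^2}\Big)\Big(\eps-\frac1{1+e^a}\Big)g^2+O(g^4).
\end{split}
\end{equation}

\section{Details of the optimality proofs}

\subsection{A problem that limits every architecture}\label{app:hard}

We first recall the formula for the optimal error. Let $X,X'$ be independent background events with likelihood ratios $L,L'$. For a possibly randomized classifier, let $q$ be the probability that it ranks $X$ below $X'$, with ties counted as one half. Then $\err=\av{Lq}=\frac12\av{Lq+L'(1-q)}$. This is minimized by ranking according to $L$, so
\begin{equation}\label{eq:bayes}
\eps_*=\tfrac12\av{\min(L,L')}.
\end{equation}

(1) \emph{Global feature.} The expression maximized in Eq.~\eqref{eq:K} tends to $-\infty$ as $a\to0$, and to $\eps$ from above as $a\to\infty$. It thus has a maximizer $a$, at which stationarity reads
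\begin{equation}\label{eq:stat}
\eps=\frac1{1+e^a}+\frac{a\,(1+a^2/\pi^2)}{8\cosh^2(a/2)} .
\end{equation}
Put $\nu=\pi/(2a)$, $\mu=\frac14+\nu^2$, and
\begin{equation}
h(\ell)=\frac{\mu\cos\nu\ell}{2\nu\cosh(a/2)}\quad\text{for }|\ell|\le a,
\end{equation}
with $h=0$ elsewhere. Then $\int e^{\pm\ell/2}h\,d\ell=1$. Let the global feature $\ell$ have density $e^{\ell/2}h$ for the signal and $e^{-\ell/2}h$ for the background. Its likelihood ratio is $e^\ell$.

By Eq.~\eqref{eq:bayes}, its error is $\frac12\int h\varphi$, where $\varphi=e^{-|\cdot|/2}*h$. The function $\varphi$ is even, solves $\varphi/4-\varphi''=h$, and has $\varphi(a)=e^{-a/2}$. Hence
\begin{equation*}
\varphi(\ell)=\frac{h(\ell)}{\mu}+\frac{2\cosh(\ell/2)}{1+e^a}\quad\text{on }[-a,a].
\end{equation*}
The error is therefore $(1+e^a)^{-1}+J/(2\mu)$, with
\begin{equation*}
J=\int h^2=\frac{\mu^2a^3}{\pi^2\cosh^2(a/2)} .
\end{equation*}
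By Eq.~\eqref{eq:stat} this error equals $\eps$. Since $4\mu=1+\pi^2/a^2$, it follows that $2J=K(\eps)$.

(2) \emph{Local feature.} Take $\kappa$ from Eq.~\eqref{eq:rho}. Let $w$ be independent of $\ell$ in both classes. Let it be uniform on $[-1,1]$ for the background, with likelihood ratio
\begin{equation}
Y=\rho/c(w)^2,\qquad \rho=\rho(g).
\end{equation}
This is normalized because $\av{c^{-2}}_B=\sinh^2\kappa/\kappa^2$. It increases with $w$, so $w$ is its rank variable.

From $\av{1/c}_B=1$ we obtain $\av{\sqrt Y}_B^2=\rho$ and $\av{c}_S=\rho$. The last identity and Eq.~\eqref{eq:rho} give $\av{w}_S=g$.

(3) \emph{Best combination.} The event is $X=(\ell,w)$, with $L=e^\ell Y$. For independent background copies $Y,Y'$, define
\begin{align*}
C(u)&=\int h(\ell)h(\ell+u)\,d\ell,\\
k(u)&=e^{-|u|/2}-\av{\min(e^{u/2}Y,e^{-u/2}Y')} .
\end{align*}
Equation~\eqref{eq:bayes} gives $\eps-\eps_*=\frac12\int Ck\,du$.

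The Cauchy--Schwarz inequality gives $C\le J$. Also $k\ge0$, because the mean of a minimum is at most the minimum of the means. Finally,
\begin{equation*}
\int\min(e^{u/2}y,e^{-u/2}y')\,du=4\sqrt{yy'},
\end{equation*}
so $\int k=4(1-\rho)$. Thus $\eps-\eps_*\le2J(1-\rho)=K(\eps)(1-\rho)$, which proves Theorem~\ref{th:3}.

\subsection{Minimax optimality}\label{app:minimax}

(1) \emph{A feasible gate gives a guarantee.} We use the following form of Strassen's theorem~\cite{Strassen}. If integrable variables $\Pi,U$ satisfy $\av{(t-\Pi)_+}\le\av{(t-U)_+}$ for all real $t$, they admit a coupling with $\av{U\mid\Pi}\le\Pi$.

Let $U$ be uniform on $[0,1]$. Equation~\eqref{eq:icv} gives the hypothesis for $t\le1$. For $t>1$ it follows from $(t-\Pi)_+\le t-1+(1-\Pi)_+$. We now output a draw of $U$ from its conditional distribution given $\Pi$. This output is uniform under $B$. Null sets of $B$ are null sets of $S$, so Lemma~\ref{lem} gives
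\begin{equation}\label{eq:rand}
\eps_*\le\err[U]\le\av{U}_S\le\av{\Pi}_S .
\end{equation}
If $\Pi$ has the form~\eqref{eq:dual}, then $\av{\Pi}_S\le\lambda$ throughout $\mathcal C(\eps,g)$. Hence every feasible $\lambda$ is at least $W$. It remains to show that $\lambda=W$ is feasible.

(2) \emph{One output works for all problems.} Let $\mathcal U$ be the set of measurable $\Pi:\Omega\to[0,1]$ satisfying Eq.~\eqref{eq:icv}. It is convex, closed and bounded in $L^2(\Omega)$, hence weakly compact.

Let $\mathcal D$ be the convex set of signal densities $L$ on $\Omega$ with $\av{p}_S\le\eps$ and $\av{w\mid p}_S\ge g$. Each defines a problem in $\mathcal C(\eps,g)$, with $f_K=-p$ and $f_Q=w$. For each $L$,
\begin{equation*}
\min_{\Pi\in\mathcal U}\av{L\Pi}_B=\eps_*\le W .
\end{equation*}
Indeed, Eq.~\eqref{eq:rand} bounds the left side below by $\eps_*$. Equality holds for $\Pi=B(L'>L)+\frac12B(L'=L)$. This $\Pi$ is a conditional mean of a uniform variable, so it lies in $\mathcal U$ by Jensen's inequality.

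The pairing $\av{L\Pi}_B$ is bilinear and norm-continuous in $L\in L^1$. It is weakly continuous on the uniformly bounded set $\mathcal U$. The minimax theorem for a separately continuous bilinear form on two convex sets, one of them compact~\cite{Sion}, gives $\Pi_*\in\mathcal U$ with
\begin{equation}\label{eq:star}
\av{L\Pi_*}_B\le W\quad\text{for all }L\in\mathcal D .
\end{equation}

(3) \emph{Reduction to a gate.} For fixed $p$, let $\Phi(p)$ be the supremum of $\int\Pi_*(p,w)f(w)\,dw$ over probability densities $f$ on $[-1,1]$ with mean at least $g$. This problem has one linear inequality constraint, which can be satisfied strictly because $g<1$. Lagrange duality~\cite{Luenberger} gives
\begin{equation*}
\Phi(p)=\min_{\beta\ge0}\ \operatorname*{ess\,sup}_w\,[\Pi_*(p,w)+\beta(w-g)] .
\end{equation*}
Let $\beta(p)$ be the smallest minimizer. It is at most $1/(1-g)$, because $0\le\Pi_*\le1$. It is measurable, because the essential supremum is measurable in $p$ and continuous in $\beta$.

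The supremum defining $\Phi$ may be taken over a fixed countable $L^1$-dense set of admissible $f$. Nearly optimal densities can therefore be chosen measurably in $p$. Equation~\eqref{eq:star} then gives $\int\Phi\,r\,dp\le W$ for every probability density $r$ on $[0,1]$ with mean at most $\eps$.

A second use of Lagrange duality, allowed because $\eps>0$, gives $\alpha\ge0$ with $\Phi(p)\le W+\alpha(p-\eps)$ almost everywhere. Thus
\begin{equation*}
\Pi_*\le W+\alpha(p-\eps)-\beta(p)(w-g)
\end{equation*}
almost everywhere. Increasing an output preserves Eq.~\eqref{eq:icv}, so the right side is feasible with $\lambda=W$. This proves Theorem~\ref{th:4}.

\section{Calibration with a finite sample}\label{app:finite}

We take the one-dimensional background distribution of the global score as known, and divide $p$ into $N$ equal bins. Replacing $f_K$ by its bin label affects only pairs of events in the same bin. Such pairs have probability $1/N$, so the error rises by at most $1/(2N)$. In this appendix $p,w,\eps,\bar g$ refer to the binned score.

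In each bin, draw $n$ independent background events that were not used to train the branches. For a new event, let $r$ be the number of these events in its bin with a lower $f_Q$, with ties broken by independent uniform labels. Set
\begin{equation}
\hat w=\frac{2(r+U_3)}{n+1}-1,\qquad\hat\Pi_1=p\,c(\hat w).
\end{equation}

\begin{proposition}
Averaged over the calibration sample,
\begin{equation}
\av{\err[\hat\Pi_1]}\le\kappa\Big(\coth\kappa-\frac{n}{n+1}\,\bar g\Big)\eps+\frac1N .
\end{equation}
\end{proposition}
\begin{proof}
First give the signal and background test events independent calibration samples. For the background event, exchangeability makes $r$ uniform on $\{0,\dots,n\}$, so $(p,\hat w)$ is uniform on $\Omega$.

For the signal event, $r$ is binomial with parameters $n$ and $(1+w)/2$, given $(p,w)$. Hence $\av{\hat w\mid p,w}=nw/(n+1)$. The proof of Theorem~\ref{th:1} gives the first term of the bound.

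With a shared calibration sample, the two test events still use independent calibration events unless they lie in the same bin. That happens with probability $1/N$, which bounds the change in the error.
\end{proof}

With $n=N$, the excess over Eq.~\eqref{eq:th1} at fixed $\kappa$ falls at least as fast as the inverse square root of the total calibration size $nN$.

\end{document}
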